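\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\cDim}{\mathrm{cDim}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{The Exact Range of Effective Continued Fraction Dimension\\
versus Effective Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how the effective dimension of a real can change
when its binary expansion is replaced by its continued fraction.
Nandakumar, Akhil S and Vishnoi \cite{NSV} constructed reals with
effective Hausdorff dimension at most $\varepsilon$ and effective
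continued fraction dimension at least $1/2$. We prove that there is a
real for which these dimensions are $\alpha$ and $\beta$ if and only if
$0\le\alpha\le\beta\le 1/(2-\alpha)$.

We deduce this from a complete description, by four inequalities, of the
joint range of five quantities: the two dimensions, their strong
(packing) versions, and the irrationality exponent $\omega$. The largest
gap $\beta-\alpha$ among reals of exponent $\omega$ is $1/2-1/\omega$.
The two strong dimensions can differ as well, but they are equal as soon
as either is at least $1/2$.

We also find the Hausdorff and packing dimensions of all the level sets.
Finally, we show that $1/(2-\dim_H\F)$ is the optimal upper bound for
the classical dimension of a set $\F$ computed with continued fraction
cylinders.
\end{abstract}

\section{Introduction}

Effective Hausdorff dimension, introduced by Lutz \cite{Lutz}, measures
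the rate of information in an individual sequence. It is defined by
betting strategies called $s$-gales, and Mayordomo \cite{Mayordomo}
showed that it is the lower asymptotic rate of the Kolmogorov complexity
of the prefixes. Athreya, Hitchcock, Lutz and Mayordomo \cite{AHLM}
identified the upper rate with effective strong dimension, the effective
form of packing dimension. For a real $x$, these numbers $\cdim(x)$ and
$\cDim(x)$ are the same in every integer base (Staiger \cite{Staiger}).

Nandakumar and Vishnoi \cite{NV} defined a dimension $\cdim_{CF}(x)$ by
betting on the continued fraction digits of $x$. Nandakumar, Akhil S and
Vishnoi \cite{NSV} characterized it by Kolmogorov complexity and proved
that $\cdim(x)\le\cdim_{CF}(x)$. Their main theorem gives, for each
$0<\varepsilon<1/2$, a real with $\cdim(x)\le\varepsilon$ and
$\cdim_{CF}(x)\ge1/2$. It does not say how large the gap can be, or
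whether a gap can occur when $\cdim(x)\ge 1/2$.

The classical background is the discovery by Peres and Torbin that
continued fraction cylinders are not faithful for Hausdorff dimension.
We know that work through the account of Albeverio, Kondratiev,
Nikiforov and Torbin \cite{AKNT}, who apply the method of Peres to
L\"uroth-type expansions. For the L\"uroth expansion they obtain a set of
Hausdorff dimension $0$ whose dimension with respect to cylinders is at
least $1/2$. Liu and Zhang \cite{LZ} show that finite unions of
consecutive continued fraction cylinders are faithful. Nandakumar,
Pulari and Akhil S \cite{NPS} develop the effective theory of
faithfulness for general families of covers.

Effective dimension is also constrained by the irrationality exponent
$\omega(x)$. Calude and Staiger \cite{CS} proved that
$\cdim(x)\le2/\omega(x)$. Becher, Reimann and Slaman \cite{BRS} proved
that there is no other relation between these two quantities.

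In this work we prove that every irrational $x\in(0,1)$ satisfies
\[
\cdim(x)\ \le\ \cdim_{CF}(x)\ \le\ \frac{1}{2-\cdim(x)},
\]
and that \emph{every} pair of values allowed by these inequalities
occurs (Theorem \ref{thm:pairs}). Thus the two dimensions can differ at
every value of $\cdim(x)$ below $1$, although they equal $1$ on the same
reals. The largest gap is $1/2$, and it occurs only at the pair
$(0,1/2)$.

We obtain this from a stronger result. Let $\cDim_{CF}$ be the strong
version of $\cdim_{CF}$. Theorem \ref{thm:main} determines all possible
simultaneous values of
\[
\cdim(x),\qquad \cdim_{CF}(x),\qquad \cDim_{CF}(x),\qquad \cDim(x),
\qquad \omega(x).
\]
The prescribed values need not be computable. Two of its consequences
are the optimal bounds
\[
\cdim_{CF}(x)-\cdim(x)\le\frac12-\frac1{\omega(x)},\qquad
0\le\cDim(x)-\cDim_{CF}(x)\le\frac32-\sqrt2 .
\]
Our arguments relativize, so they also give the exact extent of the
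classical non-faithfulness (Theorem \ref{thm:sets}).

The reason for the inequalities is as follows. Let $p_n/q_n$ be the
convergents of $x$. The continued fraction dimensions see the complexity
of $x$ only at the precisions $2\log q_n$. The convergent $p_n/q_n$
already determines $x$ to precision $\log q_n+\log q_{n+1}$, which is
halfway to the next of these. So the complexity is essentially constant
on the first half of each step, and grows at rate at most one on the
second half. For the converse, we write the bits of a random sequence
into a continued fraction at a prescribed rate. This adapts the dilution
of random sequences used in \cite{Lutz,AHLM}. A construction of
sequences with prescribed growth of complexity also appears in
\cite{NPS}.

\section{Preliminaries}

Let $\Sigma=\{0,1\}$, let $\N$ be the set of positive integers, and let
$\I$ be the set of irrationals in $(0,1)$. Logarithms are binary, and
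$\lambda$ is the empty string. For $x\in\I$, we write
$X\in\Sigma^\infty$ for its binary expansion and $Y=[a_1,a_2,\dots]$ for
its continued fraction. The prefix of length $\lfloor r\rfloor$ of a
sequence $Z$ is written $Z\restr r$.

For $v\in\N^*$, the cylinder $C_v$ is the set of $x\in\I$ whose
continued fraction begins with $v$. Its Lebesgue measure is $\mu(v)$.
Its Gauss measure is $\gamma(v)=\frac1{\ln2}\int_{C_v}\frac{dx}{1+x}$,
which is within a factor $2$ of $\mu(v)$.

We use the following standard facts (see \cite{Khinchin}). Let $p/q$ and
$p'/q'$ be the last and the next to last convergents of $v$, with
$(p,q,p',q')=(0,1,1,0)$ for $v=\lambda$. Write $q(v)=q$. Then
$0\le q'\le q$. Every $x\in C_v$ is of the form $\phi_v(\xi)$, where
$\lfloor\xi\rfloor$ is the digit of $x$ that follows $v$, and
\begin{equation}\label{eq:cyl}
\phi_v(\xi)=\frac{p\xi+p'}{q\xi+q'},\qquad
|\phi_v'(\xi)|=\frac1{(q\xi+q')^2},\qquad
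\mu(v)=\frac1{q(q+q')}.
\end{equation}
In particular, appending a digit to $v$ divides $\mu(v)$ by at least
$2$. For a concatenation $vw$,
\begin{equation}\label{eq:concat}
q(v)q(w)\le q(vw)\le 2q(v)q(w).
\end{equation}

For $x\in\I$ with convergents $p_n/q_n$, put
\[
r_n=2\log q_n,\qquad m_n=\frac{r_n+r_{n+1}}2 .
\]
Then $r_n\ge n-1$, $-\log\mu(Y\restr n)=r_n+O(1)$, and
\begin{equation}\label{eq:approx}
2^{-m_n-1}<|x-p_n/q_n|<2^{-m_n}.
\end{equation}
The irrationality exponent $\omega(x)\in[2,\infty]$ is the supremum of
those $w$ for which $|x-p/q|<q^{-w}$ has infinitely many solutions. By
\eqref{eq:approx} and Legendre's theorem,
$\omega(x)=1+\limsup_n r_{n+1}/r_n$. We work with the equivalent
parameter
\[
\tau(x)=\frac1{\omega(x)-1}=\liminf_{n\to\infty}\frac{r_n}{r_{n+1}}
\in[0,1].
\]

\subsection{Constructive dimensions of binary sequences}

Let $K$ be prefix-free Kolmogorov complexity, and let $K^S$ be its
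relativization to an oracle $S$ (see \cite{DH}). Strings in $\N^*$ are
encoded by a fixed computable injection, whose choice affects $K$ only
by a constant. For every $Z\in\Sigma^\infty$ and $0\le r\le r'$ with
$r'\ge2$,
\begin{equation}\label{eq:lip}
-O(\log r')\le K^S(Z\restr r')-K^S(Z\restr r)\le r'-r+O(\log r').
\end{equation}
If $Z$ is Martin-L\"of random relative to $S$, then both $K(Z\restr r)$
and $K^S(Z\restr r)$ are $r+O(\log r)$.

\begin{lemma}[Mayordomo \cite{Mayordomo}; Athreya, Hitchcock, Lutz,
Mayordomo \cite{AHLM}]\label{lem:binary}
For every $x\in\I$,
\[
\cdim(x)=\liminf_{r\to\infty}\frac{K(X\restr r)}r,\qquad
\cDim(x)=\limsup_{r\to\infty}\frac{K(X\restr r)}r .
\]
\end{lemma}

\section{Kolmogorov Complexity of Continued Fractions}

\subsection{Continued fraction dimensions using $s$-gales}

We recall the definition of $\cdim_{CF}$ from \cite{NV}, and define its
strong version on the model of \cite{AHLM}.

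\begin{definition}
For $s\ge0$, a \emph{continued fraction $s$-gale} is a map
$d:\N^*\to[0,\infty)$ with
\[
d(v)\gamma(v)^s=\sum_{i\in\N}d(vi)\gamma(vi)^s\qquad(v\in\N^*).
\]
The number $\cdim_{CF}(x)$ is the infimum of those $s$ for which some
lower semicomputable continued fraction $s$-gale satisfies
$\limsup_n d(Y\restr n)=\infty$. The number $\cDim_{CF}(x)$ is defined
in the same way, with the requirement $\liminf_n d(Y\restr n)=\infty$.
\end{definition}

The first formula in the next lemma is due to Nandakumar, Akhil S and
Vishnoi \cite{NSV}. We give a proof that covers both formulas.

\begin{lemma}\label{lem:cf}
For every $x\in\I$,
\[
\cdim_{CF}(x)=\liminf_{n\to\infty}\frac{K(Y\restr n)}{r_n},\qquad
\cDim_{CF}(x)=\limsup_{n\to\infty}\frac{K(Y\restr n)}{r_n}.
\]
\end{lemma}

\begin{proof}
For rational $s>0$, the function
\[
d(v)=\gamma(v)^{-s}\sum_{w\in\N^*}2^{-K(w)}
\frac{\gamma(C_v\cap C_w)}{\gamma(w)}
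\]
is a lower semicomputable $s$-gale with $d(\lambda)\le1$. The term $w=v$
gives $\log d(Y\restr n)\ge sr_n-K(Y\restr n)-O(1)$. This proves the
inequality $\le$ in both formulas.

Conversely, let $d$ be a lower semicomputable $s$-gale. For each $j$,
the strings with $2^{-j-1}<\mu(v)\le2^{-j}$ form a prefix-free set. By
the gale condition, the sum of $d(v)\gamma(v)^s$ over this set is at
most $d(\lambda)$. Hence only $O(2^{sj})$ of its members have $d(v)>1$,
and these can be enumerated given $j$. It follows that
$K(Y\restr n)\le sr_n+O(\log r_n)$ whenever $n\ge2$ and
$d(Y\restr n)>1$. This proves the inequality $\ge$ in both formulas.
\end{proof}

For an oracle $S$, we define the four relativized dimensions by the
formulas of Lemmas \ref{lem:binary} and \ref{lem:cf}, with $K^S$ in
place of $K$. We write
\[
\Theta^S(x)=\bigl(\cdim^S(x),\ \cdim^S_{CF}(x),\ \cDim^S_{CF}(x),\
\cDim^S(x),\ \tau(x)\bigr),
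\]
and we omit $S$ when it is empty.

\subsection{Complexity between two consecutive convergents}

\begin{lemma}\label{lem:flat}
Let $x\in\I$ and $r\ge2$. If $r\ge r_n$, then $Y\restr n$ can be
computed from $X\restr r$ and $O(\log r)$ further bits. If
$r_n\le r\le m_n$, then for every oracle $S$,
\[
K^S(X\restr r)=K^S(Y\restr n)+O(\log r).
\]
\end{lemma}

\begin{proof}
Let $r\ge r_n$, and specify $j=\lceil r_n\rceil$ with $O(\log r)$ bits.
Both $p_n/q_n$ and the dyadic rational $0.(X\restr r)$ are within
$2^{1-j}$ of $x$, so they are within $2^{2-j}$ of each other. Distinct
fractions with denominators at most $2^{j/2}$ differ by at least
$2^{-j}$. We can therefore list at most nine candidates for $p_n/q_n$.
Each has at most two continued fraction expansions, so $O(1)$ more bits
identify $Y\restr n$.

If $r\le m_n$, then $|x-p_n/q_n|<2^{-r}$ by \eqref{eq:approx}. So
$Y\restr n$ and $\lfloor r\rfloor$ leave at most three candidates for
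$X\restr r$.
\end{proof}

\section{Inequalities between the Effective Dimensions}

In this section we prove four inequalities between the coordinates of
$\Theta(x)$. In the next section we show that there are no further
restrictions.

\begin{definition}\label{def:adm}
A tuple $(\alpha,\beta,B,A,\tau)\in[0,1]^5$ is \emph{admissible} if
$\alpha\le\beta\le B\le A$ and
\begin{align}
\alpha(1+\tau)&\le 2B\tau,\tag{I}\label{I}\\
\beta&\le B\tau+\tfrac12(1-\tau),\tag{II}\label{II}\\
\beta-\alpha&\le(1-\tau)(1-\alpha)\min\{\beta,\tfrac12\},
\tag{III}\label{III}\\
A-B&\le(1-\tau)\,A\,\max\{\tfrac12-B,0\}.\tag{IV}\label{IV}
\end{align}
\end{definition}

For $\Theta(x)$, inequality \eqref{I} reads
$\cdim(x)\le 2\,\cDim_{CF}(x)/\omega(x)$. It refines the bound of Calude
and Staiger \cite{CS}.

\begin{lemma}\label{lem:nec}
For every $x\in\I$ and every oracle $S$, the tuple $\Theta^S(x)$ is
admissible.
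\end{lemma}

\begin{proof}
Write $\Theta^S(x)=(\alpha,\beta,B,A,\tau)$, $k(r)=K^S(X\restr r)$ and
$K_n=K^S(Y\restr n)$. Lemma \ref{lem:flat} at $r=r_n$ gives
$0\le\alpha\le\beta\le B\le A\le1$.

Consider any sequence of pairs $(n,r)$ with $n\to\infty$ and
$m_n\le r\le r_{n+1}$. After passing to a subsequence,
\[
\frac1{r_{n+1}}\bigl(r_n,\ r,\ K_n,\ k(r),\ K_{n+1}\bigr)
\longrightarrow(t,z,u,y,w).
\]
We call such a limit a \emph{configuration}. By the definition of
$\Theta^S(x)$, every configuration satisfies
\begin{equation}\label{eq:conf1}
\tau\le t\le1,\qquad \beta t\le u\le Bt,\qquad \beta\le w\le B,\qquad
\alpha z\le y\le Az .
\end{equation}
By Lemma \ref{lem:flat}, $k(m_n)=K_n+o(r_{n+1})$ and
$k(r_{n+1})=K_{n+1}+o(r_{n+1})$. Applying \eqref{eq:lip} on $[m_n,r]$
and on $[r,r_{n+1}]$, we get
\begin{equation}\label{eq:conf2}
0\le y-u\le z-\frac{1+t}2,\qquad 0\le w-y\le 1-z .
\end{equation}
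In particular, $w\le u+(1-t)/2$.

First take $r=m_n$ along a sequence with $r_n/r_{n+1}\to\tau$. Then
$t=\tau$, $z=(1+\tau)/2$ and $y=u\le B\tau$. The inequality
$\alpha z\le y$ gives \eqref{I}, and $\beta\le w\le u+(1-\tau)/2$ gives
\eqref{II}.

On $[r_n,m_n]$ we have $k(r)/r=K_n/r+o(1)$. So, up to $o(1)$, this ratio
lies between its values at the two endpoints, and both endpoints belong
to $\bigcup_l[m_l,r_{l+1}]$. The lower and upper limits of $k(r)/r$ are
therefore attained along this union. Hence there is a configuration with
$y=\alpha z$, and there is one with $y=Az$.

Take a configuration with $y=\alpha z$, and let
$\delta=(1-\tau)\min\{\beta,\frac12\}$. By \eqref{eq:conf1} and
\eqref{eq:conf2},
\[
\alpha z\ge u\ge\max\Bigl\{\beta t,\ \beta-\frac{1-t}2\Bigr\}
\ge\beta-\delta,\qquad (1-\alpha)z=z-y\le1-w\le1-\beta .
\]
Thus $(1-\alpha)(\beta-\delta)\le\alpha(1-\alpha)z\le\alpha(1-\beta)$,
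which rearranges to \eqref{III}.

Finally take a configuration with $y=Az$, and let
$\eta=(1-\tau)\max\{\frac12-B,0\}$. Then $Az\le w\le B$ and
\[
(1-A)z=z-y\ge\frac{1+t}2-Bt=1-B-(1-t)\Bigl(\frac12-B\Bigr)\ge1-B-\eta .
\]
Thus $A(1-B-\eta)\le A(1-A)z\le(1-A)B$, which rearranges to \eqref{IV}.
\end{proof}

\section{Reals with prescribed Effective Dimensions}

We first construct reals whose complexity follows a given function. We
then choose this function to fit a given admissible tuple.

\subsection{Conversion of binary sequences into continued fractions}

\begin{lemma}\label{lem:code}
There is a computable map $\Phi:\Sigma^*\to\N^*\setminus\{\lambda\}$,
injective on each $\Sigma^L$, such that $2\log q(\Phi(y))=|y|+O(1)$.
\end{lemma}

\begin{proof}
For $Q\in\N$, the number of reduced fractions in $(0,1)$ with
denominator in $(Q,2Q]$ is $\sum_{Q<q\le2Q}\varphi(q)$, where $\varphi$
is Euler's function. This sum is positive and asymptotic to
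$9Q^2/\pi^2$, so it is at least $cQ^2$ for a constant $c>0$. Fix
$C\in\N$ with $cC^2\ge1$, and let $Q=C2^{\lceil L/2\rceil}$. Map the
$i$th string in $\Sigma^L$ to the shorter continued fraction expansion
of the $i$th of these fractions.
\end{proof}

\begin{definition}
A \emph{profile} consists of a nondecreasing $1$-Lipschitz function
$f:[0,\infty)\to[0,\infty)$ with $f(0)=0$, together with reals
$1\le b_i\le e_i$ for $i\in\N$, such that $b_{i+1}\ge2e_i$ and $f$ is
constant on $[b_i,c_i]$, where $c_i=(b_i+e_i)/2$.

The possibly empty intervals $(b_i,e_i)$ are the \emph{jumps} of the
profile, and $P$ is the complement of their union in $[0,\infty)$. The
\emph{type} of the profile is
\[
\Bigl(\liminf_{r\to\infty}\frac{f(r)}r,\quad
\liminf_{\substack{r\to\infty\\ r\in P}}\frac{f(r)}r,\quad
\limsup_{\substack{r\to\infty\\ r\in P}}\frac{f(r)}r,\quad
\limsup_{r\to\infty}\frac{f(r)}r,\quad
\liminf_{i\to\infty}\frac{b_i}{e_i}\Bigr).
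\]
\end{definition}

Each nonempty jump will correspond to one digit. A profile need not be
computable. The construction reads it only on a sparse grid, so that the
information taken from it is negligible.

\begin{lemma}\label{lem:convert}
For every profile there is a continuous map $Z\mapsto x_Z$ from
$\Sigma^\infty$ to $\I$ such that the following hold for every $Z$, with
$x=x_Z$.
\begin{enumerate}
\item[(a)] Each $r_n$ is within $o(r_n)$ of $P$, and each $r\in P$ is
within $o(r)$ of some $r_n$.
\item[(b)] $\tau(x)=\liminf_i b_i/e_i$.
\item[(c)] $K^S(X\restr r)=K^S(Z\restr f(r))+o(r)$ for every oracle $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0=T_0<T_1<\cdots$ list the perfect squares together with all the
points $b_i,c_i,e_i$. Since $b_i\ge2^{i-1}$, we have
\[
j=O(\sqrt{T_j}),\qquad T_j-T_{j-1}=O(\sqrt{T_j}).
\]
Call $(T_{j-1},T_j)$ the $j$th \emph{cell}. Each cell lies in $P$, in
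the first half of a jump, or in the second half of a jump. Put
\[
H_j=\lfloor f(T_j)\rfloor,\qquad L_j=\lceil T_j-T_{j-1}\rceil .
\]
Then $0\le H_j-H_{j-1}\le L_j$. Let $y_j$ consist of the bits of $Z$ in
positions $H_{j-1}+1,\dots,H_j$, padded on the right with zeros to
length $L_j$.

We form the continued fraction $Y$ of $x_Z$ by scanning $[0,\infty)$
from left to right.
\begin{itemize}
\item A cell $j$ contained in $P$ contributes the string $\Phi(y_j)$.
\item A nonempty jump $(b_i,e_i)$ contributes a single digit. The binary
representation of this digit is $1y_jy_{j+1}\cdots y_{j'}$, where
$j,\dots,j'$ are the cells in $(c_i,e_i)$.
\end{itemize}
No bit of $Z$ is omitted, because $f$ is constant on $[b_i,c_i]$. Each
prefix of $Y$ depends on finitely many bits of $Z$, so the map is
continuous.

For $T_j\in P$, let $n(j)$ be the number of digits contributed by
$[0,T_j]$. By Lemma \ref{lem:code} and \eqref{eq:concat}, a cell in $P$
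increases $2\log q$ by its length plus $O(1)$. A jump increases
$2\log q$ by $2(e_i-c_i)=e_i-b_i$, plus $O(1)$ for each of its cells.
Hence
\begin{equation}\label{eq:scale}
r_{n(j)}=T_j+O(j)=T_j+O(\sqrt{T_j})\qquad(T_j\in P).
\end{equation}
If $a_{n+1}$ is contributed by a cell $j$ in $P$, it follows that $r_n$
and $r_{n+1}$ are both $T_j+O(\sqrt{T_j})$. There are infinitely many
such digits. If $a_{n+1}$ is contributed by the $i$th jump, then
\begin{equation}\label{eq:jump}
r_n=b_i+O(\sqrt{b_i}),\qquad m_n=c_i+O(\sqrt{c_i}),\qquad
r_{n+1}=e_i+O(\sqrt{e_i}).
\end{equation}
Also, every $r\in P$ is within $O(\sqrt r)$ of some $T_j\in P$. These
facts give (a) and (b).

We turn to (c). Write $\epsilon_j=\sqrt{T_j}\log(T_j+2)$. For
$T_j\in P$, the \emph{record up to $T_j$} lists the following for each
cell $l\le j$: which of the three kinds it is, the integers $L_l$ and
$H_l$, and the integer $n(l)$ if it is defined. All these integers are
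$O(T_j)$, so the record takes $O(\epsilon_j)$ bits. Given the record,
each of $Y\restr n(j)$ and $Z\restr H_j$ can be computed from the other.
Therefore
\begin{equation}\label{eq:record}
K^S(Y\restr n(j))=K^S(Z\restr H_j)+O(\epsilon_j)\qquad(T_j\in P).
\end{equation}
By \eqref{eq:lip}, applied to $X$ and to $Z$, it suffices to prove that
for all large $j$,
\begin{equation}\label{eq:goal}
K^S(X\restr T_j)=K^S(Z\restr H_j)+O(\epsilon_j).
\end{equation}

\emph{Case 1: $T_j\in P$.} Apply Lemma \ref{lem:flat} at $r=r_{n(j)}$,
and use \eqref{eq:lip}, \eqref{eq:scale} and \eqref{eq:record}.

\emph{Case 2: $b_i<T_j\le c_i$.} Let $b_i=T_l$ and $n=n(l)$. Then
$H_j=H_l$. We claim that the distance from $T_j$ to $[r_n,m_n]$ is
$O(\sqrt{T_j})$. If $T_j<r_n$, this distance is at most
$r_n-b_i=O(\sqrt{b_i})$. If $T_j>m_n$, then \eqref{eq:jump} gives
$c_i=O(T_j)$, and the distance is at most $c_i-m_n=O(\sqrt{c_i})$. This
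proves the claim. Lemma \ref{lem:flat} and \eqref{eq:lip} now give
$K^S(X\restr T_j)=K^S(Y\restr n)+O(\epsilon_j)$. So \eqref{eq:goal}
follows from \eqref{eq:record} at $T_l$.

\emph{Case 3: $c_i<T_j<e_i$.} Here $e_i\le2T_j$. Let $a_{n+1}$ be the
digit contributed by this jump, and let $v=Y\restr n$. Suppose that
$a_{n+1}$ has $\ell$ bits after its leading $1$, of which the last $d$
come from cells to the right of $T_j$. Put
$a^*=\lfloor a_{n+1}/2^d\rfloor$. Given $j$ and the record up to $e_i$,
each of $(v,a^*)$ and $Z\restr H_j$ can be computed from the other.
Hence
\begin{equation}\label{eq:partial}
K^S(v,a^*)=K^S(Z\restr H_j)+O(\epsilon_j).
\end{equation}

Let $\rho=r_n+2\ell-d$, so that $\rho\ge r_n$. Since
$r_n+2\ell=e_i+O(\sqrt{T_j})$ and $d=e_i-T_j+O(\sqrt{T_j})$, we have
$\rho=T_j+O(\sqrt{T_j})$. Consider the intervals
\[
J_a=\phi_v\bigl([2^da,\,2^d(a+1)]\bigr),\qquad
2^{\ell-d}\le a<2^{\ell-d+1}.
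\]
They have disjoint interiors, and $x\in J_{a^*}$. By \eqref{eq:cyl},
their lengths lie between $2^{-\rho}/9$ and $2^{-\rho}$. So each $J_a$
meets $O(1)$ dyadic intervals of length $2^{-\lfloor\rho\rfloor}$, and
each such dyadic interval meets $O(1)$ of the $J_a$. By Lemma
\ref{lem:flat}, $v$ can be computed from $X\restr\rho$ and $O(\log\rho)$
bits. It follows that each of $X\restr\rho$ and $(v,a^*)$ can be
computed from the other with $O(\log T_j)$ further bits, including those
that specify $\ell$, $d$ and $\lfloor\rho\rfloor$. Together with
\eqref{eq:partial} and \eqref{eq:lip}, this gives \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:compact}
For every profile of type $\theta$ there is a compact set $E\subseteq\I$
with the following properties.
\begin{enumerate}
\item[(a)] $\Theta(x)\le\theta$ in each coordinate, for all $x\in E$.
\item[(b)] For every oracle $S$ there is an $x\in E$ with
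$\Theta^S(x)=\Theta(x)=\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\{x_Z:Z\in\Sigma^\infty\}$, and let $x=x_Z$. Since $f$ is
$1$-Lipschitz, Lemma \ref{lem:convert}(a) shows that $f(r_n)/r_n$ has
the same lower and upper limits as $f(r)/r$ along $P$. By Lemma
\ref{lem:flat}, $K^S(Y\restr n)=K^S(X\restr r_n)+o(r_n)$. By Lemma
\ref{lem:convert}(b), $\tau(x)$ is the last coordinate of $\theta$.

Lemma \ref{lem:convert}(c) gives $K(X\restr r)\le f(r)+o(r)$ for every
$Z$, and (a) follows. If $Z$ is Martin-L\"of random relative to $S$, then
both $K(X\restr r)$ and $K^S(X\restr r)$ are $f(r)+o(r)$, and (b)
follows.
\end{proof}

\subsection{Profiles of a given type}

We describe the shape of a profile on a single jump, rescaled so that
the jump ends at $1$.

\begin{definition}
A \emph{pattern} is a pair $(t,g)$, where $0<t\le1$ and
$g:[t,1]\to[0,1]$ is nondecreasing, $1$-Lipschitz, constant on
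$[t,(1+t)/2]$, and satisfies $g(t)\le t$. Its \emph{ratios} are the
numbers $g(z)/z$ for $z\in[t,1]$. Its \emph{end ratios} are $g(t)/t$ and
$g(1)$.
\end{definition}

\begin{lemma}\label{lem:patterns}
Let $(\alpha,\beta,B,A,\tau)$ be admissible, with $\tau>0$. There are
three patterns such that, over the three together, the least and
greatest ratios are $\alpha$ and $A$, the least and greatest end ratios
are $\beta$ and $B$, and the least value of $t$ is $\tau$.
\end{lemma}

\begin{proof}
Each pattern will be piecewise linear, and we list its vertices, some of
which may coincide. The ratio is monotone on a linear piece, so it
suffices to compute the ratios at the vertices.

\emph{The first pattern attains $\alpha$ and $\beta$.} By \eqref{III}
and continuity, there is a $t\in[\tau,1]$ such that
$\delta=(1-t)\min\{\beta,\frac12\}$ satisfies
$\beta-\alpha=(1-\alpha)\delta$. Take the vertices
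\[
(t,\ \beta-\delta),\qquad(1-\delta,\ \beta-\delta),\qquad(1,\ \beta).
\]
The slopes are $0$ and $1$, and $1-\delta\ge(1+t)/2$. Since
$\beta-\delta=\alpha(1-\delta)$, the last two ratios are $\alpha$ and
$\beta$. If $\beta\le\frac12$, the first ratio is $\beta$. If
$\beta>\frac12$, then $B>\frac12$, so \eqref{II} remains true with $t$
in place of $\tau$. Then $\beta t\le\beta-(1-t)/2\le Bt$, and the first
ratio lies in $[\beta,B]$.

\emph{The second pattern attains $B$ and $A$.} If $A=B$, take $t=1$ and
$g(1)=B$. Otherwise \eqref{IV} shows that $B<\frac12$, and that there is
a $t\in[\tau,1]$ such that $\eta=(1-t)(\frac12-B)$ satisfies
$A-B=A\eta$. Take the vertices
\[
(t,\ Bt),\qquad\Bigl(\frac{1+t}2,\ Bt\Bigr),\qquad(1-\eta,\ B),\qquad
(1,\ B).
\]
Since $1-\eta-(1+t)/2=B(1-t)$, the slopes are $0$, $1$ and $0$. The
ratios are $B$, $2Bt/(1+t)$, $A$ and $B$. The second of these lies in
$[\alpha,B]$, by \eqref{I} and $t\ge\tau$.

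\emph{The third pattern attains $\tau$.} Let
$w=\min\{B,\ B\tau+(1-\tau)/2\}$, and take the vertices
\[
(\tau,\ B\tau),\qquad\Bigl(\frac{1+\tau}2,\ B\tau\Bigr),\qquad(1,\ w).
\]
The slopes lie in $[0,1]$. The first ratio is $B$, the second lies in
$[\alpha,B]$ by \eqref{I}, and the third lies in $[\beta,B]$ by
\eqref{II}.
\end{proof}

\begin{lemma}\label{lem:profile}
Every admissible tuple is the type of a profile.
\end{lemma}

\begin{proof}
Let $\theta=(\alpha,\beta,B,A,\tau)$ be admissible. We first find
admissible tuples $\theta_k\to\theta$ whose last coordinates are
positive. If $\tau>0$, take $\theta_k=\theta$.

Suppose that $\tau=0$, and put $\kappa=\max\{\frac12-B,0\}$. Then
\eqref{I}, \eqref{II} and \eqref{IV} give $\alpha=0$, $\beta\le\frac12$
and $A\le B/(1-\kappa)$. Let $\theta_k=(\alpha_k,\beta,B,A_k,\tau_k)$,
where
\[
\tau_k=\frac1{k+1},\qquad \alpha_k=\frac{2\beta\tau_k}{1+\tau_k},\qquad
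A_k=\min\Bigl\{A,\ \frac{B}{1-(1-\tau_k)\kappa}\Bigr\}.
\]
Then $\theta_k\to\theta$ and $\alpha_k\le\beta\le B\le A_k$. Conditions
\eqref{I} and \eqref{IV} hold by the choice of $\alpha_k$ and $A_k$.
Condition \eqref{II} holds because $\beta\le\min\{B,\frac12\}$.
Condition \eqref{III} holds because
$\beta-\alpha_k=\beta(1-\tau_k)/(1+\tau_k)$ and
$1-\alpha_k\ge1/(1+\tau_k)$.

Now list the three patterns that Lemma \ref{lem:patterns} gives for
$\theta_1$, then the three for $\theta_2$, and so on, as
$(t_i,g_i)_{i\in\N}$. Put
\[
e_0=0,\qquad b_i=(i+1)(e_{i-1}+1),\qquad e_i=b_i/t_i .
\]
Define a continuous function $f$ with $f(0)=0$ as follows. On
$[e_{i-1},b_i]$ it is linear with slope $\sigma_i=g_i(t_i)/t_i\in[0,1]$.
On $[b_i,e_i]$,
\[
f(r)=f(b_i)+e_i\bigl(g_i(r/e_i)-g_i(t_i)\bigr).
\]
This is a profile. For $r\in[b_i,e_i]$ and $z=r/e_i$, we have
\[
f(r)-e_ig_i(z)=f(b_i)-\sigma_ib_i=f(e_{i-1})-\sigma_ie_{i-1},
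\]
and therefore
\[
\Bigl|\frac{f(r)}r-\frac{g_i(z)}z\Bigr|\le\frac{e_{i-1}}{b_i}
\le\frac1{i+1}.
\]
For $i\ge2$, the ratio $f(r)/r$ is monotone on $[e_{i-1},b_i]$. So on
this interval it lies, up to $o(1)$, between an end ratio of the
$(i-1)$st pattern and an end ratio of the $i$th. By Lemma
\ref{lem:patterns}, the type of the profile is $\lim_k\theta_k=\theta$.
\end{proof}

\subsection{The exact range of the dimensions}

We can now determine the range of $\Theta$.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta,B,A\in[0,1]$ and $\omega\in[2,\infty]$. There is an
$x\in\I$ with
\[
\cdim(x)=\alpha,\quad \cdim_{CF}(x)=\beta,\quad \cDim_{CF}(x)=B,\quad
\cDim(x)=A,\quad \omega(x)=\omega
\]
if and only if $(\alpha,\beta,B,A,1/(\omega-1))$ is admissible in the
sense of Definition \ref{def:adm}.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:nec}. Sufficiency follows from Lemma
\ref{lem:profile} and Lemma \ref{lem:compact}(b).
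\end{proof}

Projecting onto the first two coordinates gives the optimal form of the
main theorem of \cite{NSV}.

\begin{theorem}\label{thm:pairs}
Let $\alpha,\beta\in[0,1]$. There is an $x\in\I$ with $\cdim(x)=\alpha$
and $\cdim_{CF}(x)=\beta$ if and only if
\[
\alpha\le\beta\le\frac1{2-\alpha}.
\]
\end{theorem}

\begin{proof}
In an admissible tuple, \eqref{II} and $B\le1$ give
$(1-\tau)/2\le1-\beta$. Then \eqref{III} gives
$\beta-\alpha\le(1-\alpha)(1-\beta)$, that is, $\beta(2-\alpha)\le1$.

Conversely, let $\alpha\le\beta\le1/(2-\alpha)$, and put
$\tau=\alpha/(2-\alpha)$. We check that $(\alpha,\beta,1,1,\tau)$ is
admissible. Conditions \eqref{I} and \eqref{IV} are equalities, and
\eqref{II} says that $\beta\le1/(2-\alpha)$. For $\beta\ge\frac12$,
condition \eqref{III} says that
\[
\beta\le\alpha+\frac{(1-\alpha)^2}{2-\alpha}=\frac1{2-\alpha},
\]
which holds. For fixed $\alpha$, both sides of \eqref{III} are affine
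functions of $\beta\in[0,\frac12]$. The inequality is true at $0$ and at
$\frac12$, so it is true on the whole of this interval.
\end{proof}

Since $1/(2-\alpha)-\alpha=(1-\alpha)^2/(2-\alpha)$, the gap between the
two dimensions is at most $\frac12$, with equality exactly at the pair
$(0,\frac12)$. The next result shows that this extreme case occurs only
for Liouville numbers, and that there is no gap when $\omega(x)=2$.

\begin{corollary}
For every $\omega\in[2,\infty]$,
\[
\max\{\cdim_{CF}(x)-\cdim(x):x\in\I,\ \omega(x)=\omega\}
=\frac12-\frac1\omega .
\]
\end{corollary}

\begin{proof}
In an admissible tuple with $\tau=1/(\omega-1)$, let $D=\beta-\alpha$.
We have $1-\alpha=(1-\beta)+D$ and
$(1-\beta)\min\{\beta,\frac12\}\le\frac14$. So \eqref{III} gives
$D\le(1-\tau)(\frac14+\frac D2)$, that is,
\[
D\le\frac{1-\tau}{2(1+\tau)}=\frac12-\frac1\omega .
\]
The tuple $(\frac1\omega,\frac12,\frac12,\frac12,\tau)$ satisfies
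\eqref{I}--\eqref{IV} with equality, and it attains the bound.
\end{proof}

\begin{corollary}
Let $A,B\in[0,1]$. There is an $x\in\I$ with $\cDim_{CF}(x)=B$ and
$\cDim(x)=A$ if and only if
\[
A=B\ge\frac12\qquad\text{or}\qquad
B\le A\le\frac{2B}{1+2B}<\frac12 .
\]
The largest value of $\cDim(x)-\cDim_{CF}(x)$ is $\frac32-\sqrt2$.
\end{corollary}

\begin{proof}
The displayed condition says that $B\le A$ and that \eqref{IV} holds
with $\tau=0$. It is necessary, since $\tau=0$ is the weakest case of
\eqref{IV}. When it holds, $(0,0,B,A,0)$ is admissible. The maximum of
$2B/(1+2B)-B$ is $\frac32-\sqrt2$, attained at $B=(\sqrt2-1)/2$.
\end{proof}

\section{Hausdorff Dimension using Continued Fraction Cylinders}

We now pass from points to sets. For $\F\subseteq\I$, let $\dim_H\F$ and
$\dim_P\F$ be its Hausdorff and packing dimensions. Let $\dim_{CF}\F$ be
the infimum of those $s>0$ for which $\F$ has covers by cylinders $C_v$
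with $\sum\mu(v)^s$ arbitrarily small.

\begin{lemma}[J.~Lutz and N.~Lutz \cite{LL}; Nandakumar, Pulari, Akhil S
\cite{NPS}]\label{lem:psp}
For every nonempty $\F\subseteq\I$,
\begin{gather*}
\dim_H\F=\min_S\sup_{x\in\F}\cdim^S(x),\qquad
\dim_P\F=\min_S\sup_{x\in\F}\cDim^S(x),\\
\dim_{CF}\F=\min_S\sup_{x\in\F}\cdim^S_{CF}(x).
\end{gather*}
\end{lemma}

\begin{proof}
The first two formulas are the point-to-set principles of \cite{LL}. The
third is a form of the principle in \cite{NPS}, and we verify it for our
definitions.

Let $s>\sup_{x\in\F}\cdim^S_{CF}(x)$. The strings $v$ with
$K^S(v)\le-s\log\mu(v)$ satisfy $\sum\mu(v)^s\le1$, and their cylinders
cover each point of $\F$ infinitely often. Discarding finitely many of
them makes the sum arbitrarily small, so $\dim_{CF}\F\le s$.

Conversely, for each rational $s>\dim_{CF}\F$ and each $k\in\N$, choose
a cover of $\F$ with $\sum\mu(v)^s\le2^{-k}$. Let $V_s\subseteq\N^*$ be
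the union of these covers over $k$, and let $S$ encode all the sets
$V_s$. By the Kraft--Chaitin theorem, $K^S(v)\le-s\log\mu(v)+O(1)$ on
$V_s$. Every point of $\F$ has infinitely many prefixes in $V_s$, so
$\cdim^S_{CF}\le s$ on $\F$.
\end{proof}

\begin{theorem}\label{thm:sets}
\begin{enumerate}
\item[(a)] For every admissible $\theta=(\alpha,\beta,B,A,\tau)$, the
level set $\F=\{x\in\I:\Theta(x)=\theta\}$ satisfies
\[
\dim_H\F=\alpha,\qquad \dim_{CF}\F=\beta,\qquad \dim_P\F=A .
\]
There is also a compact subset of $\I$ with these three dimensions.
\item[(b)] Every $\F\subseteq\I$ satisfies
\[
\dim_H\F\le\dim_{CF}\F\le\frac1{2-\dim_H\F}.
\]
Every pair of values in $[0,1]$ allowed by these inequalities is
attained by a compact set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $E$ be the compact set given by Lemmas \ref{lem:profile} and
\ref{lem:compact}. On both $E$ and $\F$ we have $\Theta(x)\le\theta$. So
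Lemma \ref{lem:psp}, with the empty oracle, gives the three upper bounds
for both sets. For every oracle $S$, Lemma \ref{lem:compact}(b) gives a
point $x\in E\cap\F$ with $\Theta^S(x)=\theta$. So Lemma \ref{lem:psp}
also gives the three lower bounds for both sets.

(b) The first inequality is immediate from the definitions. For the
second, we may assume that $\F$ is nonempty. Choose $S$ with
$\cdim^S(x)\le\dim_H\F$ for all $x\in\F$. By Lemma \ref{lem:nec} and the
first paragraph of the proof of Theorem \ref{thm:pairs},
\[
\cdim^S_{CF}(x)\le\frac1{2-\cdim^S(x)}\le\frac1{2-\dim_H\F}
\qquad(x\in\F).
\]
Now apply Lemma \ref{lem:psp}. Finally, the proof of Theorem
\ref{thm:pairs} extends every allowed pair to an admissible tuple, and
(a) then provides a compact set that attains it.
\end{proof}

\end{document}
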